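\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Multispecies cross-diffusions without self-diffusion:\\ the localisation limit from a single entropy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Populations that interact over a distance $\eps$ are modelled by nonlocal transport systems. Doumic, Hecht, Perthame and Peurichard proved that, when the interaction matrix has full rank, the solutions converge as $\eps\to0$ to a solution of a quadratic cross-diffusion system, although the model contains no diffusion.

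We give a simpler proof, which uses neither the energy nor the second moment. The flux is bounded by an arbitrarily small multiple of the entropy dissipation, plus a constant. This one bound closes the entropy estimate and also gives compactness.

The argument is the same in every dimension. It requires no moment of the kernels, no symmetry of the matrix and no $L^2$ bound on the initial data.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35Q92, 35K55, 35R09, 35B25.\\
\textit{Keywords and phrases.} Nonlocal transport; Cross-diffusion; Localisation limit; Entropy dissipation; Nash inequality.

\section{Introduction}

Cells and animals often move in response to the densities that they sense around them. For $N$ species with densities $u^i_\eps(t,x)$ and a sensing range $\eps$, a standard model is
\begin{equation}\label{sys}
\p_t u^i_\eps-\dv\Big[u^i_\eps\sum_{j=1}^N\nabla K^{ij}_\eps*u^j_\eps\Big]=0,\qquad x\in\R^d,\quad i\in[\![1,N]\!],
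\end{equation}
with $K^{ij}_\eps=\eps^{-d}K^{ij}(\cdot/\eps)$. The \emph{localisation limit} $\eps\to0$ leads formally to
\begin{equation}\label{lim}
\p_t u^i_0-\dv\Big[u^i_0\sum_{j=1}^N\gamma^{ij}\nabla u^j_0\Big]=0,\qquad \gamma^{ij}=\int_{\R^d}K^{ij}\diff x.
\end{equation}

For one species, this question goes back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LMG}. The latter take $K=\check\rho*\rho$, where $\check\rho(x)=\rho(-x)$, so that the entropy dissipation controls $\nabla(\rho_\eps*u_\eps)$. Gradient flow proofs are given in \cite{CCP,BE,CEW}. For systems, the limit is treated with added diffusion in \cite{JPZ,CG}, and for a rank-one tissue model in \cite{DDMS}. Without diffusion, Burger and Esposito \cite{BE} use a variational time discretisation, which also covers some systems that are not gradient flows. Doumic, Hecht, Perthame and Peurichard \cite{DHPP} prove the limit for any $N$ when
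\begin{equation}\label{kernel}
K^{ij}=\gamma^{ij}\,\check\rho^i*\rho^j,
\end{equation}
the matrix $G=(\gamma^{ij})$ equals $A^TA$ with $A$ of rank $N$, and the $\rho^i$ are probability densities with a moment of order $\frac{d+2}2$.

\medskip

Our purpose is to simplify the proof of this last result (Theorem~6 in the arXiv version of \cite{DHPP}). The proofs in \cite{DHPP,BE,CEW} rely on a chain of three estimates. The energy controls the flux, hence the second moment, and the second moment bounds the entropy from below. Only then does the entropy give a gradient bound. These proofs go on to apply a compactness theorem of Kolmogorov or Aubin--Lions type, and to estimate a commutator by means of a moment of the kernel.

The chain can be avoided. For one species, put $v_\eps=\rho_\eps*u_\eps$. Since $\rho\ge0$ and the mass is bounded, the flux satisfies, for every $\kappa>0$,
\[
\int u_\eps\,|\check\rho_\eps*\nabla v_\eps|\;\le\;\int v_\eps|\nabla v_\eps|\;\le\;\kappa\int|\nabla v_\eps|^2+C_\kappa .
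\]
The last integral is the entropy dissipation. Therefore the growth of the first moment is absorbed by the dissipation, and the entropy estimate closes by itself. The same inequality makes the Fourier transforms $\widehat u_\eps$ equicontinuous, so compactness follows from the Arzel\`a--Ascoli theorem. The commutator is then handled by a weak--strong limit, with no moment, no Sobolev embedding and no distinction between dimensions. The hypotheses that served the discarded steps disappear with them.

Several ingredients are borrowed. The entropy identity and the commutator decomposition are those of \cite{LMG,DHPP}. That the commutator is small in $L^1$ and dominated by $v_\eps$ is used in \cite[Lemma~5.1]{CEW}; see also \cite{CESW}. The frequency splitting \eqref{nash} comes from Nash's paper \cite{Nash}. Inequalities of Nash type are a familiar tool when the equation contains diffusion, e.g.\ \cite{MMR}, and the use of such a splitting for compactness is classical \cite{Pego}. What we have not found in the literature is the removal of the energy estimate by the flux bound above.

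\medskip

Sec.~\ref{sec:one} treats one density with a given drift and contains the three usual stages: a priori estimates, compactness and convergence. Sec.~\ref{sec:sys} states the main theorem and deduces it in a few lines, which completes the proof. Sec.~\ref{sec:ent} is a complement. In \cite{DHPP}, weak solutions are not defined, and their sign and entropy balance are obtained by formal computations. We include these two properties in the notion of solution, and Sec.~\ref{sec:ent} justifies the computations.

Throughout, $d\ge1$, $T>0$, $Q=(0,T)\times\R^d$ and $\jx=(1+|x|^2)^{1/2}$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\widehat f(\xi)=\int e^{-2\pi\mathrm{i}x\cdot\xi}f(x)\diff x$. We set $2^*=\frac{2d}{d-2}$ for $d\ge3$ and $2^*=\infty$ for $d\le2$.

\section{The one-species case}\label{sec:one}

Each species feels the others only through its drift. We therefore begin with one density driven by a given vector field $g_\eps\in L^2(Q)$:
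\begin{equation}\label{one}
\p_tu_\eps-\dv[u_\eps b_\eps]=0,\qquad b_\eps:=\check\rho_\eps*g_\eps,\qquad v_\eps:=\rho_\eps*u_\eps .
\end{equation}
The choice $g_\eps=\nabla v_\eps$ gives the scalar aggregation equation. We assume that
\begin{gather}
\rho_\eps=\eps^{-d}\rho(\cdot/\eps),\qquad \rho\ge0,\qquad \int_{\R^d}\rho\diff x=1,\label{as:rho}\\
u^0_\eps\ge0,\qquad \int_{\R^d}\big(\jx+|\ln u^0_\eps|\big)u^0_\eps\diff x\le C_0,\label{as:init}
\end{gather}
with $C_0$ independent of $\eps$. A \emph{weak solution} of \eqref{one} is a function $u_\eps\ge0$ with $\sup_t\|u_\eps(t)\|_1<\infty$ and $\nabla v_\eps\in L^2(Q)$ such that, for all $t\in[0,T]$ and $\phi\in C_c^\infty([0,T]\times\R^d)$,
\begin{equation}\label{weak}
\int_{\R^d}\phi(t)u_\eps(t)-\int_{\R^d}\phi(0)u^0_\eps=\int_0^t\!\!\int_{\R^d}u_\eps\big(\p_t\phi-b_\eps\cdot\nabla\phi\big).
\end{equation}
The flux $u_\eps b_\eps$ is then integrable, see \eqref{flux} below. We put
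\[
D_\eps(t):=\|\nabla v_\eps(t)\|_2^2+\|g_\eps(t)\|_2^2 .
\]

\begin{theorem}\label{th:one}
Assume \eqref{as:rho}--\eqref{as:init}, and let $u_\eps$ be weak solutions of \eqref{one} such that
\begin{equation}\label{bounds}
\sup_\eps\int_0^TD_\eps\diff t<\infty,\qquad \sup_{\eps,\,t}\int_{\R^d}u_\eps(t)\ln u_\eps(t)\diff x<\infty .
\end{equation}
Then every sequence $\eps\to0$ has a subsequence along which $g_\eps\wto g_0$ in $L^2(Q)$, $u^0_\eps\wto u^0_0$ in $L^1(\R^d)$, and
\begin{align}
v_\eps&\to u_0\quad\text{strongly in }L^2(0,T;L^q(\R^d)),\quad 2\le q<2^*,\label{c1}\\
v_\eps&\wto u_0\quad\text{weakly in }L^2(0,T;H^1(\R^d)),\label{c2}\\
u_\eps&\wto u_0\quad\text{weakly in }L^1(Q).\label{c3}
\end{align}
The limit solves $\p_tu_0-\dv[u_0g_0]=0$ in the sense of distributions, with initial datum $u^0_0$.
\end{theorem}

The bounds \eqref{bounds} are established in Sec.~\ref{sec:sys}, for every number of species. We shall use twice the following consequence of Plancherel's identity. If $f\in L^1(\R^d)$, $\nabla f\in L^2(\R^d)$ and $R>0$, then
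\begin{equation}\label{nash}
\|f\|_2^2=\int_{|\xi|\le R}|\widehat f|^2+\int_{|\xi|>R}|\widehat f|^2\;\le\;(2R)^d\sup_{|\xi|\le R}|\widehat f(\xi)|^2+R^{-2}\|\nabla f\|_2^2 .
\end{equation}

\subsection{A priori estimates}

\begin{proposition}\label{pr:flux}
Assume \eqref{as:rho}--\eqref{as:init}. For every $\kappa>0$ there is a constant $C_\kappa$, depending only on $\kappa,d,T,C_0$, such that every weak solution of \eqref{one} satisfies
\begin{align}
\Big|\int_{\R^d}\phi\,[u_\eps(t)-u_\eps(s)]\Big|&\le\|\nabla\phi\|_\infty\Big(\kappa\int_s^tD_\eps+C_\kappa(t-s)\Big),\label{incr}\\
\int_{\R^d}\big(\jx+|\ln u_\eps(t)|\big)u_\eps(t)&\le\int_{\R^d}u_\eps(t)\ln u_\eps(t)+\kappa\int_0^tD_\eps+C_\kappa,\label{lower}
\end{align}
for $0\le s\le t\le T$ and every smooth function $\phi(x)$ with bounded gradient.
\end{proposition}

\begin{proof}
\emph{Step 1. The flux.} Let $M=\sup_t\|u_\eps(t)\|_1$. Since $|\widehat v_\eps|\le M$, inequality \eqref{nash} with $R=1/\kappa$ gives $\|v_\eps\|_2\le(2/\kappa)^{d/2}M+\kappa\|\nabla v_\eps\|_2$. As $u_\eps$ and $\rho_\eps$ are nonnegative, we obtain for a.e.\ $t$
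\begin{equation}\label{flux}
\int u_\eps|b_\eps|\le\int u_\eps\,(\check\rho_\eps*|g_\eps|)=\int v_\eps|g_\eps|\le\|v_\eps\|_2\|g_\eps\|_2\le\kappa D_\eps+C(\kappa,d)M^2 .
\end{equation}

\emph{Step 2. Proof of \eqref{incr}.} Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R^d;[0,1])$ equals $1$ near the origin, and insert $\chi_n\phi$ in \eqref{weak}. The gradients $\nabla(\chi_n\phi)$ are uniformly bounded and tend pointwise to $\nabla\phi$. For $\phi=\jx$, Fatou's lemma shows that $u_\eps(t)$ has a finite first moment. For general $\phi$, dominated convergence then gives
\[
\int\phi\,[u_\eps(t)-u_\eps(s)]=-\int_s^t\!\!\int u_\eps b_\eps\cdot\nabla\phi .
\]
Taking $\phi=1$ shows that mass is conserved, so $M\le C_0$. Now \eqref{incr} follows from \eqref{flux}.

\emph{Step 3. Proof of \eqref{lower}.} For $a>0$ and $w\ge0$ we have $-a\ln a=aw+a\ln(e^{-w}/a)\le aw+e^{-w}$, and hence
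\[
(w+|\ln a|)\,a\le a\ln a+3aw+2e^{-w}.
\]
Take $a=u_\eps(t,x)$ and $w=\jx$, and integrate in $x$. The first moment is bounded by \eqref{incr}, used with $\phi=\jx$, $s=0$ and $\kappa/3$ in place of $\kappa$.
\end{proof}

\subsection{Compactness}

We now assume \eqref{bounds}, and $C$ denotes constants independent of $\eps$ and $\kappa$. By \eqref{lower},
\begin{equation}\label{ui}
\int_{\R^d}\big(\jx+|\ln u_\eps(t)|\big)u_\eps(t)\diff x\le C,\qquad t\in[0,T].
\end{equation}
In particular $\widehat u_\eps$ is bounded and Lipschitz continuous in $\xi$, uniformly in $\eps$ and $t$. Moreover, \eqref{incr} with $\phi=e^{-2\pi\mathrm{i}x\cdot\xi}$ gives
\[
|\widehat u_\eps(t,\xi)-\widehat u_\eps(s,\xi)|\le2\pi|\xi|\,\big(C\kappa+C_\kappa|t-s|\big)\qquad\text{for every }\kappa>0 .
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $\widehat u_\eps$ converges locally uniformly on $[0,T]\times\R^d$. So does $\widehat v_\eps=\widehat\rho(\eps\xi)\,\widehat u_\eps$, because $\widehat\rho$ is continuous and $\widehat\rho(0)=1$. Applying \eqref{nash} to $v_\eps-v_{\eps'}$ and integrating in time, we find along this subsequence
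\[
\limsup_{\eps,\eps'\to0}\|v_\eps-v_{\eps'}\|_{L^2(Q)}^2\le CR^{-2}\qquad\text{for every }R>0 .
\]
Thus $v_\eps$ converges in $L^2(Q)$ to some $u_0\ge0$.

Since $\nabla v_\eps$ is bounded in $L^2(Q)$, this implies \eqref{c2}. It also implies \eqref{c1}, because the Gagliardo--Nirenberg and H\"older inequalities give
\[
\|f\|_{L^2(0,T;L^q)}\le C_q\|f\|_{L^2(Q)}^{1-\theta}\|\nabla f\|_{L^2(Q)}^\theta,\qquad \theta=\tfrac d2-\tfrac dq\in[0,1).
\]
Finally, by \eqref{as:init}, \eqref{ui} and the Dunford--Pettis theorem, we may assume that $u^0_\eps$ and $u_\eps$ converge weakly in $L^1(\R^d)$ and $L^1(Q)$ respectively. We may also assume that $g_\eps\wto g_0$ in $L^2(Q)$.

\subsection{Convergence}

For a scalar function $\psi\in C_c^\infty([0,T]\times\R^d)$, consider the commutator
\[
r_\eps:=\rho_\eps*(\psi u_\eps)-\psi v_\eps=\int_{\R^d}\rho(z)\,[\psi(t,x-\eps z)-\psi(t,x)]\,u_\eps(t,x-\eps z)\diff z .
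\]
This formula and dominated convergence give
\[
|r_\eps|\le2\|\psi\|_\infty v_\eps,\qquad \|r_\eps\|_{L^1(Q)}\le C_\psi\int_{\R^d}\rho(z)\min(1,\eps|z|)\diff z\to0 .
\]
So $|r_\eps|$ is bounded in $L^2(Q)$ and tends to $0$ in $L^1(Q)$, hence weakly in $L^2(Q)$. Since $v_\eps$ converges strongly in $L^2(Q)$,
\[
\iint_Qr_\eps^2\le2\|\psi\|_\infty\iint_Q|r_\eps|\,v_\eps\to0 .
\]
We have shown that
\begin{equation}\label{strong}
\rho_\eps*(\psi u_\eps)\to\psi u_0\quad\text{strongly in }L^2(Q).
\end{equation}
In addition, $\iint_Q\psi u_\eps=\iint_Q(\psi v_\eps+r_\eps)\to\iint_Q\psi u_0$. This identifies the weak limit of $u_\eps$ and proves \eqref{c3}.

For $\phi\in C_c^\infty([0,T)\times\R^d)$, we move the convolution in \eqref{weak} from $g_\eps$ to the other factor:
\[
\int_{\R^d}\phi(0)u^0_\eps+\iint_Qu_\eps\,\p_t\phi=\iint_Q\big[\rho_\eps*(u_\eps\nabla\phi)\big]\cdot g_\eps .
\]
The left-hand side passes to the limit by weak convergence in $L^1$. By \eqref{strong}, applied to the components of $\nabla\phi$, the right-hand side tends to $\iint_Qu_0\nabla\phi\cdot g_0$. Theorem~\ref{th:one} is proved. \qed

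\section{The case of systems}\label{sec:sys}

We return to \eqref{sys} with the kernels \eqref{kernel}. Each $\rho^i$ satisfies \eqref{as:rho} and each initial datum $u^{i,0}_\eps$ satisfies \eqref{as:init}. On the matrix we only assume that, for some $\lambda>0$,
\begin{equation}\label{as:G}
\sum_{i,j=1}^N\gamma^{ij}\zeta_i\zeta_j\ge\lambda|\zeta|^2\qquad\text{for all }\zeta\in\R^N .
\end{equation}
The $i$-th equation of \eqref{sys} is Eq.~\eqref{one} with the kernel $\rho^i$ and with
\[
v^i_\eps=\rho^i_\eps*u^i_\eps,\qquad g^i_\eps=\sum_{j=1}^N\gamma^{ij}\nabla v^j_\eps .
\]
Multiplying it by $1+\ln u^i_\eps$ yields, formally,
\[
\frac{\mathrm d}{\mathrm dt}\int u^i_\eps\ln u^i_\eps=-\int\nabla u^i_\eps\cdot(\check\rho^i_\eps*g^i_\eps)=-\int\nabla v^i_\eps\cdot g^i_\eps .
\]
Accordingly, by a \emph{weak solution} of \eqref{sys} we mean that each $u^i_\eps$ is a weak solution in the sense of Sec.~\ref{sec:one} and that, for $t\in[0,T]$,
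\begin{equation}\label{entropy}
\sum_{i=1}^N\int_{\R^d}u^i_\eps(t)\ln u^i_\eps(t)+\sum_{i,j=1}^N\gamma^{ij}\int_0^t\!\!\int_{\R^d}\nabla v^i_\eps\cdot\nabla v^j_\eps\le\sum_{i=1}^N\int_{\R^d}u^{i,0}_\eps\ln u^{i,0}_\eps .
\end{equation}
The proof in \cite{DHPP} uses this same relation, as an equality, together with the energy identity. Every solution to which that proof applies is therefore a weak solution in our sense. Sec.~\ref{sec:ent} gives conditions under which \eqref{entropy} follows from \eqref{weak}.

\begin{theorem}\label{th:main}
Assume \eqref{kernel} and \eqref{as:G}, and assume \eqref{as:rho}--\eqref{as:init} for each species. Let $(u^i_\eps)_{i\in[\![1,N]\!]}$ be weak solutions of \eqref{sys}. Then every sequence $\eps\to0$ has a subsequence along which, for all $i$,
\begin{align*}
\rho^i_\eps*u^i_\eps&\to u^i_0\quad\text{strongly in }L^2(0,T;L^q(\R^d)),\quad 2\le q<2^*,\\
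\rho^i_\eps*u^i_\eps&\wto u^i_0\quad\text{weakly in }L^2(0,T;H^1(\R^d)),\\
u^i_\eps&\wto u^i_0\quad\text{weakly in }L^1((0,T)\times\R^d).
\end{align*}
The limit $(u^i_0)_{i\in[\![1,N]\!]}$ solves \eqref{lim} in the sense of distributions, and its initial data are the weak $L^1$ limits of the $u^{i,0}_\eps$.
\end{theorem}

\begin{remark}
This contains the theorem of \cite{DHPP}. If $G=A^TA$ with $A$ of rank $N$, then $\zeta\cdot G\zeta=|A\zeta|^2$ and \eqref{as:G} holds. The bounds on mass, second moment and entropy assumed there imply \eqref{as:init}. By H\"older's inequality, our first convergence implies the one stated there, in $L^p(0,T;L^q_{\rm loc}(\R^d))$ for $1\le p<2$ and $1\le q<2^*$. New admissible examples include the heavy-tailed kernels $\rho^i=c\jx^{-d-s}$ for any $s>0$, and the pursuit--evasion matrices $G=\left(\begin{smallmatrix}1&a\\-a&1\end{smallmatrix}\right)$ for any $a\in\R$.
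\end{remark}

\subsection{A priori estimates}

Let $\mathcal D_\eps=\sum_i\|\nabla v^i_\eps\|_2^2$, and let $|G|$ be the operator norm of $G$. The quantities $D^i_\eps=\|\nabla v^i_\eps\|_2^2+\|g^i_\eps\|_2^2$ satisfy $\sum_iD^i_\eps\le(1+|G|^2)\mathcal D_\eps$. We sum \eqref{lower} over the species, with $\kappa=\frac{\lambda}{2(1+|G|^2)}$, and then use \eqref{entropy} and \eqref{as:G}. This gives
\[
\sum_{i=1}^N\int_{\R^d}\big(\jx+|\ln u^i_\eps(t)|\big)u^i_\eps(t)+\frac\lambda2\int_0^t\mathcal D_\eps\le N(C_0+C_\kappa),\qquad t\in[0,T].
\]
Hence each species satisfies \eqref{bounds}.

\subsection{Compactness and convergence}

We apply Theorem~\ref{th:one} to the $N$ species in turn. It gives the three convergences and the equations $\p_tu^i_0-\dv[u^i_0g^i_0]=0$. By \eqref{c2}, the weak limit of $g^i_\eps$ is $g^i_0=\sum_j\gamma^{ij}\nabla u^j_0$. These equations are therefore \eqref{lim}, and Theorem~\ref{th:main} is proved. \qed

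\section{Justification of the entropy inequality}\label{sec:ent}

We fix $\eps$ and one species, and drop the indices. The next result makes rigorous the two formal computations of \cite{DHPP} that we have retained. Its proof follows DiPerna and Lions \cite{DL}, with a commutator written in terms of increments as in \cite{CET} and an exponential mollifier as in \cite{CDDW}.

\begin{proposition}\label{pr:ent}
Assume \eqref{as:rho}--\eqref{as:init}. Let $u$, of arbitrary sign, satisfy \eqref{weak}, with $\sup_t\|u(t)\|_1<\infty$, $ub\in L^1(Q)$ and $\nabla v,\,g\in L^2(Q)$. Suppose that one of the following holds:
\[
\text{\rm(a)}\ \ \nabla b\in L^1(0,T;L^\infty(\R^d)),\qquad\text{\rm(b)}\ \ u,\,\nabla b\in L^2(Q),\qquad\text{\rm(c)}\ \ \nabla u\in L^2(Q).
\]
Then $u\ge0$, and $\int u(t)\ln u(t)+\int_0^t\!\int\nabla v\cdot g\le\int u^0\ln u^0$ for all $t\in[0,T]$.
\end{proposition}

Summing over the species gives \eqref{entropy}. Case (c) allows any integrable kernel, and it is the regularity with which the computation in \cite{DHPP} is written. In case (b), the condition on $\nabla b$ is automatic when $\rho\in BV(\R^d)$. If all the $\rho^i$ belong to $H^1(\R^d)$, as Gaussian and exponential kernels do, Young's inequality shows that $\nabla v$ and $g$ lie in $L^\infty(0,T;L^2)$, and that $b$ and $\nabla b$ are bounded. For such kernels, case (a) shows that Theorem~\ref{th:main} applies to every solution of \eqref{weak} that is bounded in $L^1$.

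\begin{proof}
\emph{Step 1. Regularisation.} Let $\eta=ce^{-\jx}$ have unit mass. Put $\eta_\delta=\delta^{-d}\eta(\cdot/\delta)$, so that $|\nabla\eta_\delta|\le\eta_\delta/\delta$, and write $f_\delta=\eta_\delta*f$. From \eqref{weak},
\begin{equation}\label{reg}
\p_tu_\delta=\dv(ub)_\delta=\dv(u_\delta b_\delta)+\dv S_\delta,
\end{equation}
where
\[
S_\delta(x)=\frac12\iint\eta_\delta(x-y)\eta_\delta(x-y')\,[u(y)-u(y')]\,[b(y)-b(y')]\diff y\diff y' .
\]
Let $\tau_h$ be the translation by $h$ in space, and let $\omega(h)=\iint_Q|\tau_hu-u|\,|\tau_hb-b|$. In the three cases, $\omega(h)/|h|$ is at most, respectively,
\[
\int_0^T\|\nabla b\|_\infty\|\tau_hu-u\|_1\diff t,\qquad\|\nabla b\|_{L^2(Q)}\|\tau_hu-u\|_{L^2(Q)},\qquad\|\nabla u\|_{L^2(Q)}\|\tau_hb-b\|_{L^2(Q)} .
\]
Each of these is bounded in $h$ and tends to $0$ with $h$. By dominated convergence, as $\delta\to0$,
\begin{equation}\label{small}
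\frac1\delta\|S_\delta\|_{L^1(Q)}+\|\dv S_\delta\|_{L^1(Q)}\le\frac2\delta\iint\eta(z)\eta(z')\,\omega\big(\delta(z-z')\big)\diff z\diff z'\to0 .
\end{equation}

\emph{Step 2. Sign.} Multiply \eqref{reg} by $-\mathbf 1_{u_\delta<0}$. For a.e.\ $t$, both $u_\delta$ and $b_\delta$ lie in $H^1$, so $\dv((u_\delta)_-b_\delta)$ has integral zero. Since $u^0_\delta\ge0$, we get $\int(u_\delta)_-(t)\le\|\dv S_\delta\|_{L^1(Q)}\to0$. Thus $u\ge0$, and Proposition~\ref{pr:flux} applies. In particular, mass is conserved and the first moment is finite.

\emph{Step 3. Entropy.} We may assume that the mass is positive. Then $u_\delta>0$ and $|\nabla\ln u_\delta|\le1/\delta$. As $u_\delta(t,0)$ is continuous in $t$, it follows that $|\ln u_\delta|\le C_\delta\jx$ on $[0,T]\times\R^d$. We may therefore multiply \eqref{reg} by $\chi_n(1+\ln u_\delta)$ and let $n\to\infty$, as in Step~2 of the proof of Proposition~\ref{pr:flux}. Since $\int\nabla u_\delta\cdot b_\delta=\int(\nabla v)_\delta\cdot g_\delta$, we obtain
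\[
\int u_\delta(t)\ln u_\delta(t)+\int_0^t\!\!\int(\nabla v)_\delta\cdot g_\delta\le\int u^0_\delta\ln u^0_\delta+\frac1\delta\|S_\delta\|_{L^1(Q)} .
\]
By Jensen's inequality and \eqref{small}, the right-hand side is at most $\int u^0\ln u^0+o(1)$. The second term on the left converges to $\int_0^t\!\int\nabla v\cdot g$. For the first term, we apply Fatou's lemma to the nonnegative function $u_\delta\ln u_\delta+\jx u_\delta+e^{-\jx}$, using that $u_\delta(t)\to u(t)$ in $L^1(\jx\diff x)$.
\end{proof}

\section{Conclusion and perspectives}

The localisation limit requires only two structural properties. The positivity of the $\rho^i$ bounds the flux and the commutator in terms of the regularised densities, and the coercivity of $G$ makes the entropy dissipate their gradients. The gradient flow structure plays no role. This allows non-symmetric limit systems, an extension raised in the conclusion of \cite{DHPP}; some such systems were already covered in \cite{BE}.

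Two questions are not settled here. For merely integrable kernels, we do not know whether \eqref{entropy} follows from \eqref{weak} outside the cases of Proposition~\ref{pr:ent}; the proof in \cite{DHPP} needs this inequality as well. Also, when $G$ is singular, the dissipation controls only some combinations of the $\nabla v^i_\eps$, and our argument does not give the convergence suggested by the simulations of \cite{DHPP}.

\end{document}
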